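\documentclass[12pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsfonts,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand\sO{{\mathcal O}}
\newcommand\sU{{\mathcal U}}
\newcommand\fy{{\mathfrak y}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\title[Finite $F$-representation type depends on the embedding]{Finite $F$-representation type of smooth projective varieties depends on the embedding}
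\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every positive characteristic, we give a smooth projective fourfold with two projectively normal embeddings, such that exactly one of the two homogeneous coordinate rings has finite $F$-representation type. We also give a normal projective variety with two polarizations for which the same discrepancy persists under taking arbitrary powers.
\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $p>0$. In their study of rings of differential operators \cite{SVdB}, Smith and Van den Bergh introduced the following notion. A positively graded $k$-algebra $R$ has \emph{finite $F$-representation type} (FFRT) if, up to shift, only finitely many indecomposable graded modules occur as direct summands of the Frobenius direct images $F^e_*R$, $e\geq 0$. This condition has strong consequences. For instance, it forces tight closure to commute with localization \cite{Y}, and it implies finiteness theorems for $D$-modules and local cohomology \cite{TT}.

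Much of the work on the subject concerns the section ring
\[
R(X,L)=\bigoplus_{s\geq 0}H^0(X,L^s)
\]
of an ample line bundle $L$ on a smooth projective variety $X$. For a curve, this ring has FFRT exactly when the genus is zero (see \cite{SVdB}, \cite{TT}). It always has FFRT for toric varieties \cite{SVdB} and for the quintic del Pezzo surface \cite{M2}, and never for abelian varieties \cite{ST}. Raedschelders, \v Spenko and Van den Bergh \cite{RSV} proved FFRT for the Grassmannian $\mathrm{Gr}(2,n)$ when $p\geq\max\{n-2,3\}$. Mallory \cite{M1} ruled it out for many Calabi-Yau varieties and complete intersections of general type, assuming that the canonical bundle is a power of $L$.

In none of these cases is the answer seen to change with $L$, which raises a basic question: is FFRT a property of the variety $X$ alone? We know of no earlier answer for smooth, or even normal, varieties. The closest result is due to Hara and Ohkawa \cite{HO}. They showed that rings such as $k[x,y,z]/(x^2+y^3+z^7)$ with $p\neq 2,3,7$, which are section rings of $\bQ$-divisors on $\bP^1$, do not have FFRT. There the failure comes from the orbifold structure defined by the fractional part of the divisor, and every line bundle on the underlying curve behaves well.

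We answer the question in the negative.

\begin{theorem}\label{thm_smooth}
For every $p$, there is a smooth rational projective fourfold over $k$ with two projectively normal embeddings, such that both homogeneous coordinate rings are Cohen-Macaulay and exactly one of them has FFRT.
\end{theorem}

In fact we determine all polarizations of this fourfold whose section rings have FFRT (Corollary \ref{cor_smooth}). It follows that the global version of FFRT considered by Hara \cite{H}, which involves only the sheaves $F^e_*\sO_X$, does not imply FFRT for all section rings (Remark \ref{rmk_global}).

The answer in Corollary \ref{cor_smooth} is a congruence condition, so every polarization of the fourfold has a power whose section ring has FFRT. For normal varieties, taking powers does not remove the dependence.

\begin{theorem}\label{thm_normal}
For every $p$, there is a normal projective fivefold $X$ over $k$ with ample line bundles $L$ and $L'$, such that $R(X,L^s)$ has FFRT for every $s\geq 1$ and $R(X,L'^s)$ has FFRT for no $s\geq 1$.
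\end{theorem}

The two proofs follow one plan. A multigraded section ring of $X$ is a purely inseparable extension of a ring whose Frobenius summands are known. As a module over the smaller ring, it contains a defect supported on a plane quartic curve, and the Frobenius direct images of this defect are indecomposable of unbounded rank. The defect occupies only certain degrees, and the polarization decides whether those degrees are reached (Propositions \ref{prop_smooth} and \ref{prop_normal}).

\section{Frobenius summands of multigraded rings}
Here we put some known facts into the multigraded form that we need. Throughout the paper, $q=p^e$.

Let $\Gamma$ be a free abelian group of finite rank. By a \emph{$\Gamma$-graded ring} we mean a $k$-algebra $A$ with finitely many homogeneous generators, on whose degrees some linear form on $\Gamma$ is positive. The Krull-Schmidt theorem holds for finitely generated graded $A$-modules. For a graded module $N$ and $\lambda\in\Gamma$, set
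\[
N^{[e,\lambda]}=\bigoplus_{\delta\in\Gamma}N_{\lambda+q\delta},
\]
where $N_{\lambda+q\delta}$ is placed in degree $\delta$ and $a\in A$ acts through $a^q$. This is an exact functor of $N$, and $F^e_*N$ is the direct sum of these modules over representatives $\lambda$ of $\Gamma/q\Gamma$. We have
\begin{equation}\label{eq_rules}
\begin{gathered}
N(\delta)^{[e,\lambda]}=N^{[e,\lambda+\delta]},\qquad N^{[e,\lambda+q\delta]}=N^{[e,\lambda]}(\delta),\\
\big(N^{[e,\lambda]}\big)^{[e',\lambda']}=N^{[e+e',\lambda+q\lambda']}.
\end{gathered}
\end{equation}

\begin{defn}
A family of graded $A$-modules has \textbf{finite type} if there is a finite list of finitely generated graded modules, such that each member of the family is a finite direct sum of shifts of modules on the list.
\end{defn}

Thus a $\bZ$-graded ring $R$ has FFRT if and only if the family of all $R^{[e,s]}$ has finite type. By the Krull-Schmidt theorem, finite type is inherited by direct summands. By (\ref{eq_rules}), it is also preserved by the functors $(-)^{[e',\lambda']}$ with $e'$ fixed and $\lambda'$ arbitrary. In particular, finitely many values of $e$ can always be ignored.

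The first lemma compares a section ring with a multigraded one. Its last step is the argument for graded direct summands in \cite[Proposition 3.1.6]{SVdB}.

\begin{lemma}\label{lem_criterion}
Let $X$ be a normal projective variety of positive dimension. Let $\delta\mapsto L_\delta$ be a homomorphism $\Gamma\to\Pic X$ such that $A=\bigoplus_\delta H^0(X,L_\delta)$ is a $\Gamma$-graded ring in the above sense. If $L=L_\lambda$ is ample, then the following are equivalent.
\begin{enumerate}[(a)]
\item $R=R(X,L)$ has FFRT.
\item There are finitely many coherent sheaves $E_i$ such that every $F^e_*L^s$, with $e\geq 0$ and $s\in\bZ$, is a direct sum of sheaves of the form $E_i\otimes L^j$.
\item The family $\{A^{[e,s\lambda]}\}_{e\geq 0,\,s\in\bZ}$ has finite type.
\end{enumerate}
\end{lemma}
\begin{proof}
By the projection formula,
\[
R^{[e,s]}=\bigoplus_{j\in\bZ} H^0(X,F^e_*L^s\otimes L^j),\qquad A^{[e,s\lambda]}=\bigoplus_{\delta\in\Gamma} H^0(X,F^e_*L^s\otimes L_\delta).
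\]
So (a) implies (b) by sheafification, and (b) implies (c) by applying the functor $\bigoplus_\delta H^0(X,-\otimes L_\delta)$.

Assume (c). To prove (a), it is enough to consider $0\leq s<q$. Let $a_1,\ldots,a_l$ be homogeneous generators of $A$. Then $A^{[e,s\lambda]}$ is generated by monomials $\prod a_i^{m_i}$ with $0\leq m_i<q$. Their degrees in this module are
\[
\sum_i \frac{m_i}{q}\deg a_i-\frac{s}{q}\lambda,
\]
which lie in a finite subset of $\Gamma$ independent of $e$ and $s$. Hence only finitely many shifts of each module on the list can occur. Since $R^{[e,s]}$ is the part of $A^{[e,s\lambda]}$ with degrees in $\bZ\lambda$, we obtain (a).
\end{proof}

The next lemma is the Frobenius sandwich argument of Shibuta \cite{Sh}.

\begin{lemma}\label{lem_sandwich}
Let $D\subset A$ be a finite extension of $\Gamma$-graded rings such that $A^{p^{e_0}}\subset D$ for some $e_0$, and let $\Lambda\subset\Gamma$. The family $\{A^{[e,\lambda]}\}_{e\geq 0,\,\lambda\in\Lambda}$ has finite type over $A$ if and only if it has finite type over $D$.
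\end{lemma}
\begin{proof}
One direction is restriction of scalars. For the other, note that $N^{[e_0,0]}$ is an $A$-module for every graded $D$-module $N$. By (\ref{eq_rules}), this additive functor takes families of finite type over $D$ to families of finite type over $A$, and it takes the $D$-module $A^{[e,\lambda]}$ to the $A$-module $A^{[e+e_0,\lambda]}$.
\end{proof}

Quadrics have FFRT because they have finite Cohen-Macaulay type. We use the following version.

\begin{lemma}\label{lem_quadric}
Let $Q=k[x_0,x_1,x_2,w_0,w_1,w_2]/(\sum x_iw_i)$. Suppose that the polynomial ring $D=Q[u,v]$ is a $\Gamma$-graded ring, with the eight variables and the quadric homogeneous. Then the family of all $D^{[e,\lambda]}$ has finite type.
\end{lemma}
\begin{proof}
The module $D^{[e,\lambda]}$ is the direct sum of the modules $Q^{[e,\lambda-\deg u^iv^j]}\otimes_QD$ for $0\leq i,j<q$. So it suffices to show that the graded maximal Cohen-Macaulay $Q$-modules form a family of finite type.

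We use Kn\"orrer periodicity (\cite{Kn}, and \cite{So} in arbitrary characteristic). It shows that the completion $\widehat Q$ has exactly three indecomposable maximal Cohen-Macaulay modules. They are the completions of $K_0=Q$ and of the cokernels $K_1,K_2$ of the two maps in the Koszul matrix factorization of $\sum x_iw_i$. All three $K_i$ are graded.

Let $K\neq 0$ be a graded maximal Cohen-Macaulay module. Some $\widehat K_i$ is a direct summand of $\widehat K$. The modules $\Hom(K_i,K)$ and $\Hom(K,K_i)$ are generated by homogeneous maps, and their formation commutes with completion. As $\widehat K_i$ has a local endomorphism ring, there are homogeneous maps $K_i\to K\to K_i$ whose composition is bijective after completion, and hence bijective. So a shift of $K_i$ splits off from $K$, and we conclude by induction on the rank.
\end{proof}

For the rest of the paper, fix a ternary quartic form $h$ defining a smooth curve $Z\subset\bP^2$, which has genus three. Sun \cite[Theorem 2.2]{Su} proved that on a smooth projective curve of genus at least two, the Frobenius direct image of a stable bundle is stable. This is our source of unboundedness.

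\begin{lemma}\label{lem_quartic}
For every line bundle $J$ on $Z$, the bundle $F^e_*J$ is indecomposable of rank $q$. Moreover, let $G=k[z_0,z_1,z_2]/(h)$ and $m\in\bZ$. Then, as an ungraded $k[z]$-module, $G^{[e,m]}$ is not a direct summand of a finite direct sum of modules that are each generated by fewer than $q$ elements.
\end{lemma}
\begin{proof}
By Sun's theorem, $F^e_*J$ is stable. For $E=F^e_*\sO_Z(m)$, we have $G^{[e,m]}=\bigoplus_jH^0(Z,E(j))$. Stability gives $\Hom(E,E(j))=0$ for $j<0$ and $\Hom(E,E)=k$. Therefore the completion of $G^{[e,m]}$ at the origin has a local endomorphism ring. If it is a summand of a finite direct sum, then it is a summand of one of the terms. But it needs at least $q$ generators, because it has rank $q$ over $G$.
\end{proof}

\section{The smooth examples}
Put $r=p^2$ and $b=r-3\geq 1$. Let $\nu=p$ if $p\neq 3$, and let $\nu=9$ if $p=3$. Then $\nu$ is the smallest power of $p$ that does not divide $b$, and $\nu$ divides both $r$ and $pb$.

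\begin{prop}\label{prop_smooth}
There exist a fourfold $X$, which is a tower of two projective line bundles over $\bP^2$, an isomorphism $\bZ^3\to\Pic X$ written $(m,n,d)\mapsto\sO(m,n,d)$, and a morphism $\psi:X\to\bP^2$ with the following properties.
\begin{enumerate}
\item\label{s1} The ring
\[
A=\bigoplus_{(m,n,d)\in\bZ\times\nu\bZ\times\bZ}H^0(X,\sO(m,n,d))
\]
is graded free of finite rank over a subring $D=Q[u,v]$ as in Lemma \ref{lem_quadric}, and $A^{p^3}\subset D$.
\item\label{s2} The torsion subsheaf of $R^1\psi_*\sO(m,n,d)$ is a line bundle on $Z$ if $n=tb$ for an integer $t$ with $1\leq t\leq d$ and $p\nmid t$. It is zero in all other cases.
\end{enumerate}
\end{prop}

We start from the threefold
\[
B=\{x_0y_0^r+x_1y_1^r+x_2y_2^r=0\}\subset\bP^2_x\times\bP^2_y,
\]
one of the varieties of unseparated flags of Haboush and Lauritzen \cite{HL}. It is a projective line bundle over $\bP^2_y$. The fibers of the other projection $\rho:B\to\bP^2_x$ are lines of multiplicity $r$.

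For a sheaf $E$ on $B$, write $\Gamma_*(E)=\bigoplus_{m,n}H^0(B,E(m,n))$, and call $n$ the $y$-degree. The resolution of $\sO_B$ by $\sO(-1,-r)\to\sO$ gives the following facts.
\begin{enumerate}[(i)]
\item $\Gamma_*(\sO_B)$ is the ring $C=k[x,y]/(\sum x_iy_i^r)$.
\item Let $m\geq 0$. Then $H^1(B,\sO(m,n))=0$ for $n>b$, and $H^1(B,\sO(m,b))=k[x]_{m-1}$, compatibly with multiplication by $k[x]$.
\item $R^1\rho_*\sO(m,n)$ is a subsheaf of $\sO(m-1)\otimes H^2(\bP^2,\sO(n-r))$. In particular, it is torsion-free, and it vanishes for $n>b$. For $n=b$ it equals $\sO(m-1)$.
\end{enumerate}

Let $\mu=(5,b)$ and $M=\sO_B(\mu)$. By (ii), the quartic $h(x)$ determines a class $\varepsilon\in H^1(B,M)$, and hence an extension
\[
0\to\sO_B\xrightarrow{\ u\ }V\to M^{-1}\to 0.
\]
We define $X=\Proj\Sym V$, with projection $\pi:X\to B$. We set $\psi=\rho\circ\pi$ and $\sO(m,n,d)=\pi^*\sO_B(m,n)\otimes\sO_\pi(d)$.

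The class $F^*\varepsilon$ lies in $H^1(B,M^p)$, which is zero by (ii). (The use of an extension split by Frobenius goes back to Raynaud \cite{R}.) Regard $F^*V$ as the subbundle of $\Sym^pV$ generated by $p$-th powers. A splitting gives a section $v$ of $\Sym^pV\otimes M^p$ such that
\[
F^*V=u^p\sO_B\oplus vM^{-p}.
\]
In a local basis $u,u'$ of $V$, the section $v$ is monic of degree $p$ in $u'$. Repeated division by $v$ yields, for $d\geq 0$,
\begin{equation}\label{eq_division}
\Sym^dV=\bigoplus_{0\leq i\leq d/p}v^iu^{d-pi-j_i}\big(\Sym^{j_i}V\otimes M^{-pi}\big),\qquad j_i=\min(d-pi,\,p-1).
\end{equation}
So we only need to understand $\Sym^jV$ for $j<p$. Consider the exact sequence
\begin{equation}\label{eq_sym}
0\to\Sym^{j-1}V\xrightarrow{\ u\ }\Sym^jV\to M^{-j}\to 0.
\end{equation}
By the binomial formula, its pushout along $\Sym^{j-1}V\to M^{-(j-1)}$ has class $j\varepsilon$.

\begin{lemma}\label{lem_sections}
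Let $N_j=\Gamma_*(\Sym^jV)$ and $\fy=(y_0,y_1,y_2)C$. For $1\leq j\leq p-1$, the sequence (\ref{eq_sym}) induces an exact sequence
\[
0\to N_{j-1}\xrightarrow{\ u\ }N_j\to\fy(-j\mu)\to 0.
\]
\end{lemma}
\begin{proof}
Let $a\in C$ be nonzero of degree $(m,n)$. The obstruction to lifting $a$ to $N_j$ lies in $H^1$ of $\Sym^{j-1}V\otimes M^j(m,n)$. This bundle has a filtration with quotients $M^i(m,n)$ for $1\leq i\leq j$. If $n\geq 1$, then the obstruction group vanishes by (ii). If $n=0$, then $a\in k[x]$, and the obstruction maps to $\pm jah\neq 0$ in $H^1(B,M(m,0))$.
\end{proof}

\begin{proof}[Proof of Property (\ref{s1})]
Let $Q\subset C$ be the subring generated by the $x_i$ and the $w_i=y_i^r$. It is the quadric ring of Lemma \ref{lem_quadric}, and $C$ is free over $Q$ on the monomials in $y$ with exponents less than $r$. The $y$-degrees of $w_i$, $u$ and $v$ are $r$, $0$ and $pb$. All are divisible by $\nu$, so $A$ contains the polynomial ring $D=Q[u,v]$.

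For a bigraded $C$-module $N$, let $N'$ be the $Q$-submodule formed by the $y$-degrees divisible by $\nu$. Let $1\leq j\leq p-1$. The module $(C/\fy)(-j\mu)$ is concentrated in $y$-degree $jb$, which is not divisible by $\nu$. Hence $\fy(-j\mu)'=C(-j\mu)'$, and this is a free $Q$-module. By Lemma \ref{lem_sections}, we can write
\[
N_j'=uN_{j-1}'\oplus P_j
\]
with $P_j$ graded free over $Q$. Set $P_0=C'$. Taking sections in (\ref{eq_division}) and summing over $d$, we get
\[
A=\bigoplus_{j=0}^{p-1}\ \bigoplus_{i,l\geq 0}v^iu^lP_j.
\]
Thus $A$ is graded free of finite rank over $D$.

Finally, the $p$-th power of an element of $\Gamma_*(\Sym^dV)$ belongs to $\Gamma_*(\Sym^dF^*V)\subset C[u,v]$. Since $r$-th powers of elements of $C$ lie in $Q$, we have $A^{p^3}\subset D$.
\end{proof}

\begin{proof}[Proof of Property (\ref{s2})]
If $d<0$, then $\pi_*\sO(m,n,d)=0$. In this case $R^1\psi_*\sO(m,n,d)$ is the direct image under $\rho$ of a vector bundle, so it is torsion-free. If $d\geq 0$, then
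\[
R^1\psi_*\sO(m,n,d)=R^1\rho_*\big(\Sym^dV(m,n)\big).
\]
By (\ref{eq_division}), it suffices to prove the following for $0\leq j\leq p-1$: the torsion of $R^1\rho_*(\Sym^jV(m,n))$ is a line bundle on $Z$ if $n\in\{b,2b,\ldots,jb\}$, and is zero otherwise.

The case $j=0$ follows from (iii). For $j\geq 1$, the sequence (\ref{eq_sym}) gives an exact sequence
\begin{multline*}
\rho_*M^{-j}(m,n)\xrightarrow{\ \partial\ }R^1\rho_*\big(\Sym^{j-1}V(m,n)\big)\\
\to R^1\rho_*\big(\Sym^jV(m,n)\big)\to R^1\rho_*M^{-j}(m,n).
\end{multline*}
The last term is torsion-free, so the torsion we want is that of the cokernel of $\partial$.

If $n\neq jb$, then $N_j\to C(-j\mu)$ is surjective in $y$-degree $n$ by Lemma \ref{lem_sections}. Sheafifying on $\bP^2_x$, we find $\partial=0$, and the induction hypothesis applies.

If $n=jb$, then the source of $\partial$ is $\sO(m-5j)$. Among the quotients in the filtration of $\Sym^{j-1}V(m,n)$, the top one has $y$-degree $b$ and the others have $y$-degree at least $2b$. By (iii) and the vanishing of $R^2\rho_*$, the target of $\partial$ is $\sO(m-5j+4)$. The map $\partial$ is given by the class $j\varepsilon$, that is, by multiplication by $\pm jh$. Its cokernel is a line bundle on $Z$.
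\end{proof}

\begin{cor}\label{cor_smooth}
Let $L=\sO(m,n,d)$ be an ample line bundle on the fourfold $X$. Then $R(X,L)$ has FFRT if and only if $\nu$ divides $n$.
\end{cor}
\begin{proof}
By Property (\ref{s1}) and Lemma \ref{lem_quadric}, the family of all $A^{[e,\lambda]}$ has finite type over $D$. By Lemma \ref{lem_sandwich}, it has finite type over $A$. If $\nu\mid n$, then $R(X,L)$ has FFRT by Lemma \ref{lem_criterion}.

Conversely, suppose that $R(X,L)$ has FFRT. Sheafifying, we obtain sheaves $E_i$ as in Lemma \ref{lem_criterion}(b). We may assume that each $E_i$ is a direct summand of some $F^{e_i}_*L^{s_i}$. For a coherent sheaf $E$ on $X$, let $\tau(E)$ be the torsion subsheaf of $R^1\psi_*E$. The functor $\tau$ is additive and commutes with $F_*$. Hence, for every line bundle $L'$,
\begin{equation}\label{eq_tau}
\tau(F^e_*L^s\otimes L')=F^e_*\,\tau(L^s\otimes L'^q).
\end{equation}
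By Property (\ref{s2}), each $\tau(E_i\otimes L')$ is a vector bundle on $Z$ of rank at most $p^{e_i}$. It follows that all indecomposable summands of the sheaves (\ref{eq_tau}) have rank at most $\max_i p^{e_i}$.

Suppose that $\nu\nmid n$. Then the largest power of $p$ dividing $n$ also divides $b$. So there are integers $s$ and $t$ with $sn=tb$, $t\geq 1$ and $p\nmid t$. Take $L'=\sO(0,0,l)$ with $l\gg 0$. By Property (\ref{s2}), $\tau(L^s\otimes L'^q)$ is a line bundle on $Z$ for every $e$. By Lemma \ref{lem_quartic}, the sheaf (\ref{eq_tau}) is then indecomposable of rank $q$. This is a contradiction for large $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_smooth}]
Being a tower of projective bundles over $\bP^2$, the fourfold $X$ is smooth and rational, and $H^i(X,\sO_X)=0$ for $i>0$. Choose an ample $L=\sO(m,n,d)$ with $n\equiv 1\pmod\nu$, for example by tensoring a sufficiently large and divisible power of an ample bundle with $\sO(0,1,0)$.

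For all large $s$, the bundle $L^s$ defines a projectively normal embedding, and $R(X,L^s)$ is Cohen-Macaulay by Serre vanishing and duality. By Corollary \ref{cor_smooth}, this ring has FFRT if and only if $\nu\mid s$.
\end{proof}

\begin{rmk}\label{rmk_global}
Apply the last step in the proof of Lemma \ref{lem_criterion} with $s=0$ and $\nu\mid n$. It shows that the sheaves $F^e_*\sO_X$ have only finitely many indecomposable summands up to isomorphism. So $X$ has globally finite $F$-representation type in the sense of \cite{H}, although some of its section rings do not have FFRT.
\end{rmk}

\section{The normal examples}
We now replace the congruence condition by a linear equation.

\begin{prop}\label{prop_normal}
There exist a smooth projective toric fivefold $T$ with Cox ring $S$, a linear form $\gamma:\Gamma=\Pic T\to\bZ$, and a finite surjective morphism $\pi:X\to T$ from a normal variety, such that the ring $A=\bigoplus_{\delta\in\Gamma}H^0(X,\pi^*\delta)$ is finite over $S$, satisfies $A^p\subset S$, and the following properties hold.
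\begin{enumerate}
\item\label{n1} There are ample classes $\lambda$ and $\lambda'$ on $T$ with $\gamma(\lambda)=0$ and $\gamma(\lambda')\neq 0$.
\item\label{n2} The family $\{A^{[e,\lambda]}\}_{e\geq 0,\,\gamma(\lambda)=0}$ has finite type over $S$.
\item\label{n3} If $\gamma(\lambda)\neq 0$, then the family $\{A^{[e,s\lambda]}\}_{e\geq 0,\,s\in\bZ}$ does not have finite type over $S$.
\end{enumerate}
\end{prop}

The construction has three ingredients: a module, the toric variety, and the cover.

Let $P=k[y_1,y_2,g]$ be a polynomial ring with its $\bZ^3$-grading, and let $U$ be the module of syzygies of $(y_1,y_2,g)$. It is reflexive of rank two, and it becomes graded free when any one variable is inverted. For a module or sheaf $E$, write $\mathrm{T}^iE$ for the degree $i$ part of $\Sym E/(a^p: a\in E)$. For $0\leq i\leq 2p-2$, let $U_i$ be the reflexive hull of $\mathrm{T}^iU$, so that $U_1=U$. Put $N=\bigoplus_iU_i$.

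The module $N$ has a finite $\bZ^3$-graded presentation defined over $\mathbb{F}_p$. Choose $c_0\geq 1$ such that the degrees of its generators and relations lie in $[-c_0,c_0]^3$. Then $N_{(a_1,a_2,a_3)}=0$ if some $a_i<-c_0$, and multiplication by the $i$-th variable is bijective from this degree to the next if $a_i\geq c_0$. Fix a power $c$ of $p$ with $c>2c_0$.

To define $T$, let $\Pi$ be the polygon in the $(\alpha,\beta)$-plane given by
\[
\beta-j\alpha+j^2\geq 0\quad(j\in\bZ,\ |j|\leq c),\qquad 2c+1\pm\alpha\geq 0,\qquad (c+1)^2-\beta\geq 0.
\]
The edge indexed by $j$ lies over $2j-1\leq\alpha\leq 2j+1$, and the normals of any two adjacent edges form a basis of $\bZ^2$. Put $K=2c+3$. For rational $\theta\in(-1,1)$, let $\Delta_\theta\subset\bR^5$ be the set of points $(\alpha,\beta,\omega,\zeta_1,\zeta_2)$ with $(\alpha,\beta)\in\Pi$ at which the following six functions are nonnegative:
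\begin{align*}
\ell_{x_1}&=\omega-\alpha+\theta, & \ell_{x_2}&=\omega, & \ell_t&=K-\omega,\\
\ell_{z_0}&=4K+1-4\omega-\zeta_1-\zeta_2, & \ell_{z_1}&=\zeta_1, & \ell_{z_2}&=\zeta_2.
\end{align*}

The line $\alpha=\theta$ meets the boundary of $\Pi$ at interior points of its two horizontal edges. So each vertex of $\Delta_\theta$ lies on exactly five facets. Two of these come from the second row. The other three come either from two adjacent edges of $\Pi$ and one function in the first row, or from a horizontal edge of $\Pi$ together with $\ell_{x_1}$ and $\ell_{x_2}$. In each case the normals form a basis of $\bZ^5$. Hence the normal fan is smooth and independent of $\theta$. Let $T$ be its toric variety. Each $\Delta_\theta$ defines an ample class $\lambda_\theta\in\Gamma\otimes\bQ$.

The Cox ring $S$ of $T$ is a $\Gamma$-graded polynomial ring with one variable for each facet \cite{C}. Six of the variables are $x_1,x_2,t,z_0,z_1,z_2$, as indicated. Let $y_1$ and $y_2$ be the variables belonging to
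\[
\ell_{y_1}=\beta+c\alpha+c^2\qquad\text{and}\qquad\ell_{y_2}=\beta-c\alpha+c^2.
\]
These two facets are disjoint, so $y_1$ and $y_2$ have no common zero on $T$. The identity
\begin{equation}\label{eq_gamma}
2c(\ell_{x_1}-\ell_{x_2})+\ell_{y_1}-\ell_{y_2}=2c\theta
\end{equation}
is a linear relation among the normals. It defines a linear form $\gamma$ on $\Gamma$, which takes the values $2c,-2c,1,-1$ on the degrees of $x_1,x_2,y_1,y_2$ and vanishes on the degrees of all other variables.

\begin{proof}[Proof of Property (\ref{n1})]
Evaluating (\ref{eq_gamma}) at the origin gives $\gamma(\lambda_\theta)=2c\theta$. So we may take integral multiples of $\lambda_0$ and $\lambda_{1/2}$.
\end{proof}

The relations in $\Gamma$ coming from the coordinates $\zeta_1,\zeta_2$ and $\omega$ say that the $z_i$ have a common degree, and that $\deg x_1x_2=\deg tz_0^4$. We embed $P$ in $S$ by sending $g$ to the homogeneous element
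\[
g=x_1x_2-t\,h(z_0,z_1,z_2).
\]
Then $S$ is flat over $P$, and $U\otimes_PS$ defines a vector bundle $\sU$ of rank two on $T$. The reflexive module $U_i\otimes_PS$ has associated sheaf $\mathrm{T}^i\sU$. Since the irrelevant locus in $\Spec S$ has codimension at least two, this module equals $\bigoplus_\delta H^0(T,\mathrm{T}^i\sU\otimes\delta)$.

It remains to construct the cover. Choose a very ample line bundle $H$ with $\gamma(H)=0$, and put $E=\sU\otimes H^{-n}$ with $n\gg 0$. For a general homomorphism $\varphi:F^*E\to\sO_T$, define
\[
X=\Spec_T\Big(\Sym E\big/\big(a^p-\varphi(1\otimes a): a\in E\big)\Big).
\]

\begin{lemma}\label{lem_cover}
The scheme $X$ is a normal variety, $A^p\subset S$, and there is an isomorphism of graded $S$-modules
\[
A\cong\bigoplus_{i=0}^{2p-2}(U_i\otimes_PS)(-inH).
\]
\end{lemma}
\begin{proof}
In a local frame of $E$, the scheme $X$ is cut out by two equations $\xi_1^p=\varphi_1$ and $\xi_2^p=\varphi_2$. So $X$ is a local complete intersection, $\pi$ is a finite homeomorphism, and $A^p\subset S$. Moreover, $X$ is smooth wherever $d\varphi_1$ and $d\varphi_2$ are independent.

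For $n\gg 0$, the sections of $F^*E^\vee$ generate its $1$-jets at every point. The $2\times 5$ matrices of rank less than two have codimension four. By a dimension count, the singular locus of $X$ has codimension at least four for general $\varphi$. Thus $X$ is normal by Serre's criterion.

The degree in $\xi_1,\xi_2$ defines a filtration of $\pi_*\sO_X$ with quotients $\mathrm{T}^iE=\mathrm{T}^i\sU\otimes H^{-in}$. For $j<i$ and $n\gg 0$, Serre vanishing gives $\Ext^1(\mathrm{T}^iE,\mathrm{T}^jE)=0$. Hence the filtration splits, and the last assertion follows by taking sections.
\end{proof}

\begin{proof}[Proof of Property (\ref{n2})]
Let $W=N\otimes_PS$. By Lemma \ref{lem_cover} and the equality $\gamma(H)=0$, it is enough to treat the modules $W^{[e,\lambda]}$ with $\gamma(\lambda)=0$. Write $pc=p^{e_0}$. We may assume $e\geq e_0$.

Both $S$ and $W$ carry three further gradings. The degrees in $y_1$ and $y_2$ are denoted by $a_1$ and $a_2$. The weight $a_0$ is $1$ on $x_1$, is $-1$ on $x_2$, and is $0$ on the other variables and on $N$. A nonzero element of $W$ that is homogeneous for all gradings, of degree $\delta\in\Gamma$, satisfies $\gamma(\delta)=2ca_0+a_1-a_2$. Therefore $W^{[e,\lambda]}$ is a direct sum of submodules indexed by the residues of $(a_0,a_1,a_2)$ modulo $q$ with
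\begin{equation}\label{eq_congruence}
2ca_0+a_1-a_2\equiv 0\pmod q.
\end{equation}

Suppose first that the residue of $a_1$ has no representative in $[-c_0,c_0]$. The module $W$ vanishes for $a_1<-c_0$ and agrees with $W[y_1^{-1}]$ for $a_1\geq c_0$. So our summand is unchanged if we replace $W$ by the part of $W[y_1^{-1}]$ with $a_1\geq 0$. That part is a free $S$-module, because $N[y_1^{-1}]$ is graded free over $P[y_1^{-1}]$. Hence the summand is free. The same argument applies to $a_2$.

In the remaining case we may take $|a_1|,|a_2|\leq c_0$. By (\ref{eq_congruence}), $c$ divides $a_1-a_2$. Since $c>2c_0$, this forces $a_1=a_2$. Then $q$ divides $2ca_0$, so $p^{e-e_0}$ divides $a_0$. Let $W(e,\lambda)$ denote the part of $W^{[e,\lambda]}$ on which $a_0\equiv 0\pmod{p^e}$. We have shown that our summand is a direct summand of $W(e-e_0,\lambda)^{[e_0,0]}$. Thus it suffices to prove that the family of all $W(e,\lambda)$ has finite type.

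Let $S_0\subset S$ be the subring of weight $a_0=0$. It is the polynomial ring in $x_1x_2$ and the variables other than $x_1,x_2$. We may use $g$ in place of $x_1x_2$ as a generator, so $S_0$ is a polynomial ring over $P$. Also, $S$ is free over $S_0$ with basis $1,x_1^j,x_2^j$ for $j\geq 1$. This gives
\[
W(e,\lambda)=(N\otimes_PS_0)^{[e,\lambda]}\otimes_{S_0}S.
\]
The right side is a direct sum of shifts of modules $N^{[e,a]}\otimes_PS$, where $N^{[e,a]}$ is formed using the $\bZ^3$-grading and $a\in[0,q)^3\cap\bZ^3$.

Finally, only finitely many modules $N^{[e,a]}$ occur. Indeed, as in Thomsen's computation \cite{T}, we have
\[
P(-\delta)^{[e,a]}\cong P\big(-\lceil(\delta-a)/q\rceil\big),
\]
with the ceiling taken in each coordinate. For fixed $\delta$, these shifts lie in a finite set independent of $e$ and $a$. The entries of the presentation matrix of $N$ are monomials with coefficients in $\mathbb{F}_p$. Applying $(-)^{[e,a]}$ leaves the coefficients unchanged, and the new monomials are determined by the shifts. So only finitely many presentations arise.
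\end{proof}

\begin{proof}[Proof of Property (\ref{n3})]
Suppose that the family has finite type. The ideal $I=(y_1,y_2,g)S$ is generated by a regular sequence, and $U\otimes_PS$ is its module of syzygies. Hence
\[
H^2_I(U\otimes_PS)\cong H^1_I(I)\cong S/I.
\]
Local cohomology commutes with direct sums, shifts and the functors $(-)^{[e,\delta]}$, as one sees from the \v Cech complex. By Lemma \ref{lem_cover}, the family of modules $(S/I)^{[e,s\lambda-nH]}$ has finite type. So there is a number $\kappa$ such that each of them is a direct sum of modules with at most $\kappa$ generators.

Let $S_1$ be the polynomial ring in the variables other than $x_1,x_2,y_1,y_2$. We claim that the degrees of its variables generate $\ker\gamma$. Modulo these degrees, the coordinates $\omega,\beta,\alpha$ give the relations
\[
\deg x_2=-\deg x_1,\qquad \deg y_2=-\deg y_1,\qquad \deg x_1=2c\deg y_1.
\]
So the quotient of $\Gamma$ is generated by $\deg y_1$. Since $\gamma(\deg y_1)=1$, the claim follows.

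Let $\sigma=p^{e_1}$ be the largest power of $p$ dividing $\gamma(\lambda)$. For $e>e_1$, choose $s$ with $s\gamma(\lambda)\equiv 2c\sigma\pmod{2cq}$. Then $s\lambda-nH$ is congruent modulo $q\Gamma$ to an element of $\sigma\deg x_1+\ker\gamma$. We have
\[
S/I=\bigoplus_{j\geq 0}x_1^jS_1\oplus\bigoplus_{j\geq 1}x_2^jS_1,\qquad x_1x_2=th.
\]
Reducing $(S/I)^{[e,s\lambda-nH]}$ modulo $x_1$ and $x_2$ amounts to dividing $S/I$ by $(x_1^q,x_2^q)$. The part of this quotient of weight $a_0=\sigma-q$ is $x_2^{q-\sigma}\cdot S_1/(th)^\sigma$. Since $\deg x_1x_2\in\ker\gamma$, the reduction has an $S_1$-module direct summand isomorphic to
\[
\big(S_1/(th)^\sigma\big)^{[e,\delta]}\qquad\text{for some }\delta\in\ker\gamma.
\]

Now set all variables of $S_1$ other than $z_0,z_1,z_2$ equal to $1$. This module becomes a direct sum of $k[z]$-modules $(k[z]/h^\sigma)^{[e,m]}$. There is one term for each pair consisting of a residue $m$ modulo $q$ and a monomial $f$ in the other variables, with exponents less than $q$, such that $\deg z_0^mf\equiv\delta\pmod{q\Gamma}$. By the claim, there is at least one such pair.

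With $G$ as in Lemma \ref{lem_quartic}, the module
\[
(k[z]/h^\sigma)^{[e_1,m]}=k[z]^{[e_1,m]}\otimes_{k[z]}G
\]
is a nonzero graded free $G$-module. By (\ref{eq_rules}), $(k[z]/h^\sigma)^{[e,m]}$ has a direct summand of the form $G^{[e-e_1,m']}$. This module is therefore a summand of a finite direct sum of $k[z]$-modules with at most $\kappa$ generators. For $p^{e-e_1}>\kappa$, this contradicts Lemma \ref{lem_quartic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_normal}]
Let $X$ be as in Proposition \ref{prop_normal}, and let $\lambda$ be an ample class on $T$. Then $\pi^*\lambda$ is ample. By Lemmas \ref{lem_criterion} and \ref{lem_sandwich} and Properties (\ref{n2}) and (\ref{n3}), the ring $R(X,\pi^*\lambda)$ has FFRT if and only if $\gamma(\lambda)=0$. This condition is unchanged when $\lambda$ is replaced by a positive multiple. So the pullbacks of the two classes in Property (\ref{n1}) are the required line bundles.
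\end{proof}

Both constructions depend on purely inseparable morphisms. The fourfold of Theorem \ref{thm_smooth} is not Frobenius split, since the nonzero class $\pi^*\varepsilon$ is killed by Frobenius, and the general cover used for Theorem \ref{thm_normal} need not be smooth. Our method therefore leaves the following open.

\begin{question}
Can the variety in Theorem \ref{thm_normal} be chosen smooth? For a globally $F$-regular projective variety $X$, is FFRT of $R(X,L)$ independent of $L$?
\end{question}

\begin{thebibliography}{SVdB}

\bibitem[Cox]{C} D. Cox, {\it The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. 4 (1995), 17-50.

\bibitem[HL]{HL} W. Haboush, N. Lauritzen, {\it Varieties of unseparated flags}, Linear algebraic groups and their representations, 35-57, Contemp. Math. 153, Amer. Math. Soc., 1993.

\bibitem[Har]{H} N. Hara, {\it Looking out for Frobenius summands on a blown-up surface of $\bP^2$}, Illinois J. Math. 59 (2015), 115-142.

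\bibitem[HO]{HO} N. Hara, R. Ohkawa, {\it The FFRT property of two-dimensional normal graded rings and orbifold curves}, Adv. Math. 370 (2020), arXiv:1706.00255.

\bibitem[Kn\"o]{Kn} H. Kn\"orrer, {\it Cohen-Macaulay modules on hypersurface singularities I}, Invent. Math. 88 (1987), 153-164.

\bibitem[Ma1]{M1} D. Mallory, {\it Finite $F$-representation type for homogeneous coordinate rings of non-Fano varieties}, \'Epijournal G\'eom. Alg\'ebrique 7 (2023), Art. 21.

\bibitem[Ma2]{M2} D. Mallory, {\it Homogeneous coordinate rings as direct summands of regular rings}, arXiv:2206.03621.

\bibitem[RSV]{RSV} T. Raedschelders, \v S. \v Spenko, M. Van den Bergh, {\it The Frobenius morphism in invariant theory II}, Adv. Math. 410 (2022), arXiv:1901.10956.

\bibitem[Ray]{R} M. Raynaud, {\it Contre-exemple au ``vanishing theorem'' en caract\'eristique $p>0$}, C. P. Ramanujam: a tribute, 273-278, Springer, 1978.

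\bibitem[ST]{ST} A. Sannai, H. Tanaka, {\it A characterization of ordinary abelian varieties by the Frobenius push-forward of the structure sheaf}, Math. Ann. 366 (2016), 1067-1087.

\bibitem[Shi]{Sh} T. Shibuta, {\it One-dimensional rings of finite F-representation type}, J. Algebra 332 (2011), 434-441.

\bibitem[SVdB]{SVdB} K. E. Smith, M. Van den Bergh, {\it Simplicity of rings of differential operators in prime characteristic}, Proc. London Math. Soc. (3) 75 (1997), 32-62.

\bibitem[Sol]{So} \O. Solberg, {\it Hypersurface singularities of finite Cohen-Macaulay type}, Proc. London Math. Soc. (3) 58 (1989), 258-280.

\bibitem[Sun]{Su} X. Sun, {\it Direct images of bundles under Frobenius morphism}, Invent. Math. 173 (2008), 427-447.

\bibitem[TT]{TT} S. Takagi, R. Takahashi, {\it $D$-modules over rings with finite $F$-representation type}, Math. Res. Lett. 15 (2008), 563-581.

\bibitem[Tho]{T} J. F. Thomsen, {\it Frobenius direct images of line bundles on toric varieties}, J. Algebra 226 (2000), 865-874.

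\bibitem[Yao]{Y} Y. Yao, {\it Modules with finite $F$-representation type}, J. London Math. Soc. (2) 72 (2005), 53-72.

\end{thebibliography}
\end{document}
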